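\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Col}{Col}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\res}{\mathord{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of Po\'or's theorem on the spectra of Kurepa trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Po\'or showed that, over a model of $GCH$, any suitably closed set of cardinals can be forced to be the set of cardinalities of branches of Kurepa trees. We give a short proof. Its main point is that a forcing isomorphic to its own $\theta$-th power adds to a tree either no branch or at least $\theta$ branches.
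\end{abstract}

\maketitle

\section{Introduction}

An $\omega_1$-tree with at least $\omega_2$ cofinal branches is called a Kurepa tree. This paper concerns the possible values of the Kurepa spectrum
\[ \Sp=\{\lambda:\ \text{some Kurepa tree has exactly $\lambda$ cofinal branches}\}. \]
Starting from an inaccessible cardinal, Silver \cite{Si} made $\Sp$ empty, and Jin and Shelah \cite{JS} obtained $\Sp=\{\omega_3\}$ together with $CH$ and $2^{\omega_1}=\omega_4$.

By gluing trees together one sees that $\Sp$ contains the supremum of any nonempty family of at most $\omega_1$ of its members. Po\'or \cite{P} proved that a set with this property can be forced to be $\Sp$ if it also contains the successor of each of its members of cofinality $\omega$ or $\omega_1$; an inaccessible is used when $\omega_2$ is to be omitted. This is Theorem \ref{main} below. It gives, for instance, a model of $\Sp=\{\aleph_2,\aleph_\omega,\aleph_{\omega+1}\}$. Po\'or and Shelah \cite{PS} later removed the condition on successors.

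The proof in \cite{P} forces homogeneous trees, describes their branches by finite sums modulo $2$, and uses automorphisms of the trees to copy branches. The proof in \cite{PS} uses the standard forcing for adding Kurepa trees. Its key lemma, proved by a construction with two countable elementary submodels, says that every branch depends on only finitely many of the remaining generic branches.

Our proof of Theorem \ref{main} needs neither homogeneous trees nor that lemma. We keep the plan of \cite{JS} and \cite{P}: put a given tree into an intermediate model where $2^{\omega_1}$ is small, and copy a missing branch to fresh coordinates. We also keep, up to presentation, the forcing of \cite{PS} and its factorization. The saving comes from copying the whole quotient forcing at once. The quotient is isomorphic to a large power of itself, so a density argument produces the copies (Lemma \ref{power}), and we need no information about how the branch was added. In addition, we do the L\'evy collapse beforehand, so that it plays no part in the main argument. After the proof is complete we add a short proof of the key lemma of \cite{PS}, which removes the condition on successors as well.

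\section{Preliminaries and notations}

For forcing we follow \cite{K}; in particular $q\le p$ means that $q$ is stronger. We use the $\Delta$-system lemma and the basic facts on chain conditions, products and two-step iterations without comment. A poset is $\sigma$-closed if every decreasing $\omega$-sequence has a lower bound. It remains so in any extension with no new $\omega$-sequences of ground model elements.

An $\omega_1$-tree is a tree of height $\omega_1$ whose levels are countable. All branches are cofinal. An arbitrary $\omega_1$-tree may be assumed to have underlying set $\omega_1$, and then its branches are subsets of $\omega_1$. For downward closed subtrees of $2^{<\omega_1}$ we identify a branch with its union.

We quote two textbook facts. The first is due to Silver \cite[VIII, Lemma 3.4]{K}, and the second is the usual count of nice names \cite[VII, \S5]{K}.

\begin{lemma}\label{silver}
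A $\sigma$-closed forcing adds no branch to an $\omega_1$-tree of the ground model.
\end{lemma}

\begin{lemma}\label{names}
Let $\nu$ be infinite. An extension by a $\sigma$-closed, $\omega_2$-cc forcing of size at most $\nu$ has at most $\nu^{\omega_1}$ subsets of $\omega_1$, where the power is computed in the ground model.
\end{lemma}

Let $\kappa$ be inaccessible in a model $M$ of $GCH$, and let $L$ be generic for the L\'evy collapse $\Col(\omega_1,{<}\kappa)$. This forcing is $\sigma$-closed and $\kappa$-cc, so it preserves $\omega_1$ and all cofinalities $\ge\kappa$. The model $M[L]$ satisfies $GCH$ and $\kappa=\omega_2$. Silver's argument gives the following.

\begin{lemma}\label{levy}
No extension of $M[L]$ by a $\sigma$-closed forcing of size at most $\omega_1$ contains a Kurepa tree.
\end{lemma}

\begin{proof}
Let $T$ be an $\omega_1$-tree in such an extension $M[L][H]$. The forcing and a nice name for $T$ are coded by a subset of $\omega_1$, so by the $\kappa$-cc they lie in $M[L\res\eta]$ for some $\eta<\kappa$. Thus $T\in N=M[L\res\eta][H]$. As $N$ is an extension of $M$ by a forcing of size less than $\kappa$, we have $2^{\omega_1}<\kappa$ in $N$. Now $M[L][H]$ is an extension of $N$ by the rest of the collapse, which is $\sigma$-closed in $N$. By Lemma \ref{silver}, $T$ has fewer than $\kappa=\omega_2$ branches in $M[L][H]$.
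\end{proof}

\section{The main result}

\begin{definition}\label{good}
A set $C$ of ordinals is \emph{$\kappa$-good} if for every $\delta$ with $\omega\le\cf(\delta)<\kappa$:
\begin{enumerate}[(a)]
\item if $C\cap\delta$ is cofinal in $\delta$, then $\delta\in C$;
\item if $\delta\in C$, then $\delta+1\in C$.
\end{enumerate}
\end{definition}

\begin{theorem}[Po\'or \cite{P}]\label{main}
Let $M$ be a countable transitive model of $ZFC+GCH$, and let $C\in M$ be a set of ordinals with $0,1\notin C$. Suppose that in $M$ either
\begin{itemize}
\item $2\in C$ and $C$ is $\omega_2$-good, or
\item $2\notin C$ and $C$ is $\kappa$-good for some inaccessible $\kappa$.
\end{itemize}
Then some forcing $\mathbb S\in M$ forces $\Sp=\{\omega_\alpha:\alpha\in C\}$, where the $\omega_\alpha$ are computed in the extension.
\end{theorem}

Both cases follow from one statement.

\begin{proposition}\label{prop}
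Assume $GCH$. Let $S$ be a set of cardinals $\ge\omega_2$ such that
\begin{enumerate}[\upshape(S1)]
\item $\sup E\in S$ for every nonempty $E\subseteq S$ of size at most $\omega_1$;
\item $\nu^{\omega_1}\in S$ for every $\nu\in S$;
\item either $\omega_2\in S$, or no extension by a $\sigma$-closed forcing of size at most $\omega_1$ contains a Kurepa tree.
\end{enumerate}
Then some cardinal preserving forcing $\PP$ forces $\Sp=S$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} from Proposition \ref{prop}]
Let $V=M$ if $2\in C$, and let $V=M[L]$ be the L\'evy extension above otherwise. Then $V$ satisfies $GCH$. Also $C$ is $\omega_2$-good in $V$, since an ordinal of cofinality $\omega$ or $\omega_1$ in $M[L]$ has infinite cofinality less than $\kappa$ in $M$.

In $V$ put $S=\{\omega_\alpha:\alpha\in C\}$. Clause (a) gives (S1). For $\alpha\ge2$ we have $\omega_\alpha^{\omega_1}=\omega_\alpha$ unless $\omega\le\cf(\alpha)\le\omega_1$, and then $\omega_\alpha^{\omega_1}=\omega_{\alpha+1}$. So (b) gives (S2). Lemma \ref{levy} gives (S3). Take $\mathbb S=\PP$ in the first case and $\mathbb S=\Col(\omega_1,{<}\kappa)*\dot\PP$ in the second.
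\end{proof}

We now work in a model $V$ of the hypotheses of Proposition \ref{prop}. The forcing is the countable support product, over $\lambda\in S$, of Stewart's forcing \cite{St} for adding a Kurepa tree with $\lambda$ named branches. We record only the named branches, since they determine the tree.

\begin{definition}
For $\lambda\in S$ call $X_\lambda=\{\lambda\}\times\lambda$ a \emph{block}, and let $X$ be the union of the blocks. A condition in $\PP$ is a function $p$ from a countable subset of $X$ to $2^{<\omega_1}$ such that, for each $\lambda$, the values of $p_\lambda=p\res X_\lambda$ all have the same length $\htt(p_\lambda)$. These values are the \emph{rows} of $p_\lambda$. We let $q\le p$ if
\begin{itemize}
\item $\dom(q)\supseteq\dom(p)$, and $q(x)\supseteq p(x)$ for all $x\in\dom(p)$;
\item whenever $p_\lambda\ne\emptyset$, every row of $q_\lambda$ extends a row of $p_\lambda$.
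\end{itemize}
For $Y\subseteq X$ let $\PP_Y=\{p\in\PP:\dom(p)\subseteq Y\}$.
\end{definition}

Thus we may strengthen a condition by prolonging its rows, or by copying a row to an unused index of the same block. If $Y$ is a union of blocks, then $\PP\simeq\PP_Y\times\PP_{X\setminus Y}$. Note also that $|\PP_Y|\le(|Y|\cdot\omega_1)^\omega$.

\begin{lemma}\label{basic}
Each $\PP_Y$ is $\sigma$-closed and $\omega_2$-cc, and so preserves cardinals.
\end{lemma}

\begin{proof}
A decreasing sequence $\langle p^n:n<\omega\rangle$ has as a lower bound its \emph{pointwise union}, given by $p(x)=\bigcup\{p^n(x):x\in\dom(p^n)\}$.

Given $\omega_2$ conditions, use $CH$ to thin them out so that their domains form a $\Delta$-system with some root $d$, and the sets $\{\lambda:p_\lambda\neq\emptyset\}$ form a $\Delta$-system with some root $R$. By $CH$ again, two of them, $p$ and $q$, satisfy $p\res d=q\res d$ and $\ran(p_\lambda)=\ran(q_\lambda)$ for all $\lambda\in R$. Then $p\cup q$ extends both.
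\end{proof}

Fix a $\PP$-generic filter $G$ over $V$, and write $G_Y=G\cap\PP_Y$. Put
\[ b_x=\bigcup\{p(x):p\in G,\ x\in\dom(p)\},\qquad T_\lambda=\{b_x\res\gamma:x\in X_\lambda,\ \gamma<\omega_1\}. \]
By density, the $b_x$ for $x\in X_\lambda$ are distinct elements of $2^{\omega_1}$. By the definition of the order,
\begin{equation}\label{level}
\text{if $p_\lambda\ne\emptyset$, then $p$ forces that level $\htt(p_\lambda)$ of $T_\lambda$ is $\ran(p_\lambda)$.}
\end{equation}
Hence $T_\lambda$ is an $\omega_1$-tree. A standard argument shows that it has no further branches.

\begin{lemma}\label{exact}
For $\lambda\in S$, the tree $T_\lambda$ has exactly $\lambda$ branches in $V[G]$.
\end{lemma}

\begin{proof}
Suppose that $p^0$ forces $\dot b$ to be a branch of $T_\lambda$ different from all $b_x$, $x\in X_\lambda$. We may assume $p^0_\lambda\neq\emptyset$. Given $p^n$, its domain is countable, so there are $p^{n+1}\le p^n$ and $\gamma<\omega_1$ such that
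\[ p^{n+1}\Vdash \dot b\res\gamma\ne b_x\res\gamma\ \text{ for all } x\in\dom(p^n_\lambda). \]
Arrange also that $\htt(p^{n+1}_\lambda)\ge\gamma$. The pointwise union $p$ of the $p^n$ forces that $\dot b\res\htt(p_\lambda)$ is not a row of $p_\lambda$. This contradicts \eqref{level}.
\end{proof}

So $S\subseteq\Sp$ in $V[G]$. For the other inclusion we need two lemmas. The first describes the quotients of $\PP$, as in \cite{PS}.

\begin{definition}
A set $Y\subseteq X$ is \emph{full} if its intersection with each block is empty or uncountable. Let $\overline Y$ be the union of the blocks that meet $Y$. For $J\subseteq X$, let $\QQ(J)$ consist of the countable partial functions $f$ on $J$ such that $f(x)\in T_\lambda$ whenever $x\in\dom(f)\cap X_\lambda$. It is ordered by pointwise extension.
\end{definition}

\begin{lemma}\label{factor}
Let $Y\in V$ be full and let $Y\subseteq Z\subseteq\overline Y$, $Z\in V$. Then $G_Y$ is $\PP_Y$-generic over $V$, and $V[G_Z]$ is a generic extension of $V[G_Y]$ by $\QQ(Z\setminus Y)$.
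\end{lemma}

\begin{proof}
Let $D$ be the set of $p\in\PP_Z$ such that $\ran(p_\lambda)=\ran(p_\lambda\res Y)$ for all $\lambda$. It is dense, because rows can be copied to unused indices in $Y$. For the same reason, if $X_\lambda$ meets $Y$ then $T_\lambda$ is generated by the $b_x$ with $x\in X_\lambda\cap Y$. So $\QQ(Z\setminus Y)$ has a natural $\PP_Y$-name $\dot\QQ$.

Write the elements of $D$ as $r\cup f$, where $r\in\PP_Y$ and $\dom(f)\subseteq Z\setminus Y$. Each $f(x)$ is then a row of $r$ in the block of $x$. Within $D$ we have $r'\cup f'\le r\cup f$ exactly when $r'\le r$ and $f'$ extends $f$ pointwise. Hence $r\cup f\mapsto\langle r,\check f\rangle$ is an order embedding of $D$ into $\PP_Y*\dot\QQ$.

Its range is dense. Given $\langle r,\dot f\rangle$, use $\sigma$-closure to strengthen $r$ so that it decides $\dot f$ to be some $f\in V$, and so that for each $x\in\dom(f)$ it has rows in the block of $x$ at least as long as $f(x)$. By \eqref{level}, each $f(x)$ extends to such a row $g(x)$. The image of $r\cup g\in D$ lies below $\langle r,\dot f\rangle$.

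Finally, $G_{\overline Y}$ is generic by the product lemma. The case $Z=\overline Y$ therefore shows that $G_Y$ is generic for every full $Y$. This applies to $Z$ too, and the lemma follows.
\end{proof}

The second lemma is about an arbitrary forcing over an arbitrary model $W$.

\begin{lemma}\label{power}
In $W$, let $T$ be an $\omega_1$-tree, $\theta$ an uncountable cardinal, and $\QQ$ a forcing isomorphic to the countable support product of $\theta$ copies of itself. If a $\QQ$-generic extension $W[H]$ contains a new branch of $T$, then $T$ has at least $|\theta|$ branches in $W[H]$.
\end{lemma}

\begin{proof}
Let $q\in H$ force that $\dot b$ is a new branch. The isomorphism turns $H$ into a sequence $\langle H_i:i<\theta\rangle\in W[H]$ which is generic for the product. Let $I=\{i<\theta:q\in H_i\}$. Supports are countable, so by density $I$ meets every uncountable subset of $\theta$ in $W$. There are $\theta$ disjoint such sets, so $|I|=|\theta|$.

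For $i\in I$, the set $\dot b[H_i]$ is a branch of $T$. Given $q',q''\le q$, some statement ``$t\in\dot b$'' is not decided by $q'$, because $\dot b$ is forced to be new. Extend $q''$ to decide it, and extend $q'$ to decide it the other way. By density, $\dot b[H_i]\ne\dot b[H_j]$ for distinct $i,j\in I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
By Lemmas \ref{basic} and \ref{exact}, it remains to rule out a Kurepa tree $T\in V[G]$ with exactly $\lambda$ branches, where $\lambda\notin S$.

Take a name for the order of $T$ on $\omega_1$, and for each pair of nodes take a maximal antichain deciding whether the first is below the second. By the $\omega_2$-cc, the domains of all these conditions lie in a set $A\in V$ of size at most $\omega_1$. Enlarge $A$, keeping its size at most $\omega_1$, so that it is full and meets $X_{\omega_2}$ if $\omega_2\in S$. Then $T\in V[G_A]$. Put
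\[ E=\{\mu\in S:A\cap X_\mu\ne\emptyset\},\qquad Y=A\cup\bigcup_{\mu\in E\cap\lambda}X_\mu,\qquad W=V[G_Y]. \]

\emph{Step 1: $T$ has fewer than $\lambda$ branches in $W$.}
If $E\cap\lambda=\emptyset$, then $\omega_2\notin S$ by the choice of $A$, and $\PP_Y=\PP_A$ has size at most $\omega_1$. So (S3) applies. Otherwise $|Y|=\nu$, where $\nu=\sup(E\cap\lambda)\le\lambda$. By (S1) we have $\nu\in S$, so $\nu<\lambda$. By $GCH$ we have $\nu^{\omega_1}\le\nu^+\le\lambda$, and $\nu^{\omega_1}\in S$ by (S2), so $\nu^{\omega_1}<\lambda$. As $|\PP_Y|\le\nu^\omega$, Lemma \ref{names} applies.

\emph{Step 2: every branch of $T$ in $V[G_{\overline Y}]$ is in $W$.}
By Lemma \ref{factor}, this model is an extension of $W$ by $\QQ(J)$, where
\[ J=\overline Y\setminus Y=\bigcup\{X_\mu\setminus A:\ \mu\in E,\ \mu>\lambda\}. \]
Each of the sets $X_\mu\setminus A$ here has size $\mu\ge\lambda^+$. So we can partition $J$ into sets $J_i$, $i<\lambda^+$, each containing $\mu$ points of each of these blocks $X_\mu$. Then $\QQ(J)$ is the countable support product of the $\QQ(J_i)$, and each $\QQ(J_i)$ is isomorphic to $\QQ(J)$. By Lemma \ref{power}, one new branch would give $T$ at least $\lambda^+$ branches.

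\emph{Step 3: every branch of $T$ in $V[G]$ is in $V[G_{\overline Y}]$.}
The remaining factor $\PP_{X\setminus\overline Y}$ is $\sigma$-closed in $V[G_{\overline Y}]$, so this is Lemma \ref{silver}.

Together the three steps show that $T$ has fewer than $\lambda$ branches in $V[G]$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{main}; nothing below is used in it.

\medskip

Po\'or \cite{P} asked whether clause (b) can be dropped, and Po\'or and Shelah \cite{PS} showed that it can. We close with a direct proof of their key lemma. It combines Silver's perfect tree argument with the kind of fusion used for products of Sacks forcing.

\begin{lemma}[Po\'or--Shelah \cite{PS}]\label{finite}
Let $A\subseteq Y\subseteq\overline A$ be sets in $V$ with $A$ full, and let $T\in V[G_A]$ be an $\omega_1$-tree. Every branch of $T$ in $V[G_Y]$ lies in $V[G_{A\cup F}]$ for some finite $F\subseteq Y$.
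\end{lemma}

\begin{proof}
Let $D\subseteq\PP_Y$ be the dense set from the proof of Lemma \ref{factor} for the pair $A\subseteq Y$, with its elements written $r\cup f$ as there. Fix a $\PP_A$-name for $T$. Suppose that $p\in D$ forces $\dot b\subseteq\omega_1$ to be a counterexample, and identify $\dot b$ with its characteristic function. We first show:
\begin{itemize}
\item[$(*)$] If $r\cup f\in D$ is below $p$ and $F\subseteq\dom(f)$ is finite, then there are $\beta<\omega_1$ and $r'\cup f^0,\,r'\cup f^1\in D$ below $r\cup f$ such that $f^0\res F=f^1\res F$ and $r'\cup f^i\Vdash\dot b(\beta)=i$.
\end{itemize}
Apply Lemma \ref{factor} to $A\cup F\subseteq Y$. After forcing with $\PP_{A\cup F}$ below $r\cup(f\res F)$, the rest of $f$ forces $\dot b$ to be new. So it has two extensions that decide some $\dot b(\beta)$ in opposite ways. Choose $u\le r\cup(f\res F)$ in $\PP_{A\cup F}$ forcing this, with rows long enough that the values of both extensions can be prolonged to rows of $u$. Prolong them, and copy the rows $u(x)$, $x\in F$, to unused indices in $A$. This gives $(*)$.

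We build conditions $r^n\cup f_s\in D$ below $p$ for $s\in2^n$, ordinals $\beta_s$, and increasing finite sets $F_n\subseteq\bigcap_{s\in2^n}\dom(f_s)$ such that, for $s,t\in2^n$ and $i,j<2$:
\begin{enumerate}[(i)]
\item $r^{n+1}\cup f_{s^\frown i}$ extends $r^n\cup f_s$ and forces $\dot b(\beta_s)=i$;
\item if $x\in F_n$ and $f_s(x)=f_t(x)$, then $f_{s^\frown i}(x)=f_{t^\frown j}(x)$;
\item every element of every $\dom(f_s)$ belongs to some $F_m$.
\end{enumerate}
At stage $n$, treat the $s\in2^n$ one at a time. Apply $(*)$ with $F_n$ to the current $r$ and the current version $f$ of $f_s$, and replace these by $r'$ and the pair $f^0,f^1$. Then prolong the values of all the other current functions to rows of $r'$. At each $x\in F_n$, prolong equal values equally, and prolong the value $f(x)$ to $f^0(x)$. This secures (i) and (ii). Bookkeeping secures (iii); a function not yet defined at a point of $F_{n+1}$ is given there any row of $r^{n+1}$ in the right block.

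For $\sigma\in2^\omega$, let $f_\sigma$ be the pointwise union of the $f_{\sigma\res n}$. If $x\in F_n$, then by (ii) $f_\sigma(x)$ depends only on $\sigma\res n$. So by (iii) there are only countably many pairs $\langle x,f_\sigma(x)\rangle$. Let $r$ be the pointwise union of the $r^n$, with each $f_\sigma(x)$ added as a row at an unused index of $A$ in the block of $x$. Then $r\cup f_\sigma\in D$ extends every $r^n\cup f_{\sigma\res n}$.

Force with $\PP_A$ below $r$, and choose a level of $T$ above all the nodes $\beta_s$. For each $\sigma\in2^\omega$, extend $f_\sigma$ in $\QQ(Y\setminus A)$ to decide the node $t_\sigma$ of $\dot b$ on this level. By (i), $\beta_{\sigma\res n}$ lies below $t_\sigma$ exactly when $\sigma(n)=1$. Hence the $t_\sigma$ are distinct, and the level is uncountable, a contradiction.
\end{proof}

\begin{corollary}[Po\'or--Shelah \cite{PS}]
Theorem \ref{main} remains true if clause {\upshape(b)} is deleted from Definition \ref{good}.
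\end{corollary}

\begin{proof}
Clause (b) was used only for (S2), and (S2) only in the second case of Step 1. In that case $\omega_2\le|Y|=\nu<\lambda$. By Lemma \ref{names}, each of the $\nu$ models $V[G_{A\cup F}]$, for finite $F\subseteq Y$, has at most $\omega_2$ subsets of $\omega_1$. By Lemma \ref{finite}, $T$ has at most $\nu\cdot\omega_2<\lambda$ branches in $W$.
\end{proof}

\end{document}
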